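\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bb}{\overline{b}}

\title{Approximate Equilibrium in Course Allocation\\ through Staggered Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kornbluth and Kushnir show that a course allocation problem with priorities has a competitive equilibrium with almost equal budgets and a market-clearing error of at most $\sqrt{kM/2}$, where $M$ is the number of courses and $k$ is the largest course load. We give a short, self-contained proof. We assign budgets on a grid of prices so that each step along the grid changes the demand of at most one student. Brouwer's theorem and coordinate-by-coordinate rounding then give the bound. The proof needs no general position argument, no demand correspondence, and no form of the Shapley--Folkman theorem.
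\end{abstract}

Universities ration seats in popular courses by seniority and by field of study. A market with artificial money can respect these priorities and still let students choose their own schedules. Because seats are indivisible, such a market may have no clearing prices. \citet{KK} show that it can always be cleared approximately. With $M$ courses and at most $k$ courses per student, arbitrarily small differences in budgets suffice to bring the Euclidean market-clearing error down to $\sqrt{kM/2}$. This is the bound that \citet{Budish} obtained without priorities.

The obstacle to existence is that a tiny change in one price can make many students switch schedules at once. The earlier proofs that we know first clear a convexified market. They then need a dimension count, supplied by general position or by the Shapley--Folkman theorem, to show that few students have to be split among several schedules.

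In this paper, we remove the obstacle before looking for a fixed point. We place prices on a fine grid and cut the grid into small blocks. On each block, a student can be given a budget that keeps her demand constant. We shift the blocks by one step from each student to the next, so that \textit{every step along the grid crosses the block boundary of exactly one student}. Excess demand therefore moves by at most $\sqrt{2k}$ per step, however many students there are.

What remains is a fact about functions on a grid. We interpolate excess demand, find a clearing point by Brouwer's theorem, and round its $M$ coordinates one at a time. Each rounding adds at most $2k/4$ to the squared error, for a total of $kM/2$. The dimension count disappears because the objects being rounded are prices, and there are only $M$ of them.

\medskip
\noindent{\bf Literature review.} The existence theorem and the parameterization of priority-specific prices by one number per course are due to \citet{KK}. They build on the cutoff prices of \citet{He}. We use their parameterization and verify the properties we need. Their proof adapts the nine steps of \citet{Budish}. It puts budget surfaces in general position with schedule-specific taxes, applies Kakutani's theorem to a convexified price adjustment, analyzes the regions around the fixed point, invokes Budish's rounding argument, and readjusts the budgets. \citet{Reny} extends Budish's theorem to indifferences and divisible goods.

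The simplest earlier route that we know, and the closest to ours, is that of \citet{NTV} for markets without priorities. They use continuously distributed budgets to obtain prices that clear the market in expectation. They then recover Budish's bound from the sharpened Shapley--Folkman theorem of \citet{BR}: if compact subsets of $\mathbb{R}^M$ have diameter at most $D$, every point in the convex hull of their sum is within $D\sqrt{M}/2$ of the sum (see also \citealp{WT}). That derivation is short because the dimension count and the rounding are both inside the cited theorem. Our proof keeps a fixed point and a rounding step, and it dispenses with the budget distributions and the dimension count. The only result it cites is Brouwer's theorem.

Our tools have familiar origins. Shifted families of cubes appear in \citet{Kolmogorov} and in the shifting strategy of \citet{HM}. Applying Brouwer's theorem to an interpolated grid function is standard \citep[e.g.,][]{IMT}, and \citet{AS} purify mixed equilibria under a bounded-differences condition. Our rounding step is the method of conditional expectations \citep{Raghavan}, and its estimate is an instance of the inequality of \citet{ES}. What we believe to be new is the staggered choice of budgets, which reduces the existence theorem to these tools.

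We describe the model in Section~\ref{sec:environment}. Section~\ref{sec:pseudo} states the theorem and the two lemmas behind it, and Section~\ref{sec:discussion} gives an extension and concludes. All proofs are in Appendix~\ref{sec:proofs}.

\section{Environment}\label{sec:environment}

We work in the model of \citet{KK}.
\begin{itemize}
\item The students are $\mathcal{S}=\{1,\dots,N\}$ and the courses are $\mathcal{C}=\{1,\dots,M\}$.
\item Course $c$ has $q_c\geq 0$ seats, and $q=(q_1,\dots,q_M)$.
\item A \textit{schedule} is a set of courses, identified with a vector in $\{0,1\}^M$. Student $s$ has a strict ranking of a set $X_s$ of permissible schedules. This set contains the empty schedule, and each of its members has at most $k\geq 1$ courses. Equivalently, she ranks every other schedule below the empty one. Preferences are otherwise arbitrary.
\item Student $s$ has priority $r_{s,c}\in\{1,\dots,R\}$ in course $c$. Larger numbers are better, and ties are allowed.
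\end{itemize}

A price system $p=(p_{c,r})$ gives a nonnegative price for each course and priority level. The \textit{cost} of schedule $x$ to student $s$ is $\sum_{c}p_{c,r_{s,c}}x_c$. Her \textit{demand} with budget $b>0$ is her favorite schedule in $X_s$ among those costing at most $b$. It exists because the empty schedule is free.

\section{Pseudo-Markets with Priorities}\label{sec:pseudo}

Fix a budget inequality $\beta>0$ and any $\epsilon>0$, and write $\bb=1+\beta+\epsilon$.

\begin{definition}[\citealp{KK}]\label{def:equilibrium}
Schedules $x^*$, prices $p^*$, and budgets $b^*$ form an $(\alpha,\beta)$-\textbf{Pseudo-Market Equilibrium with Priorities} if:
\begin{enumerate}
\item For each student $s$, the schedule $x^*_s$ is her demand at prices $p^*$ and budget $b^*_s$.
\item For each course $c$, there is a cutoff $r^*_c\in\{1,\dots,R\}$ such that $p^*_{c,r}=0$ for $r>r^*_c$, $p^*_{c,r}\in[0,\bb)$ for $r=r^*_c$, and $p^*_{c,r}\geq\bb$ for $r<r^*_c$.
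\item $\|z^*\|_2\leq\alpha$, where
\[
z^*_c=\begin{cases}\sum_s x^*_{s,c}-q_c&\text{if }p^*_{c,1}>0,\\[1mm]
\max\{\sum_s x^*_{s,c}-q_c,\,0\}&\text{if }p^*_{c,1}=0.\end{cases}
\]
\item Every budget $b^*_s$ lies in $[1,1+\beta]$.
\end{enumerate}
\end{definition}

\noindent The result to be proved is Theorem 1 of \citet{KK}.

\begin{theorem}[Existence]\label{thm:existence}
Every course allocation problem has a $(\sqrt{kM/2},\beta)$-Pseudo-Market Equilibrium with Priorities, for every $\beta>0$.
\end{theorem}

We search for the equilibrium on a finite grid. For a positive integer $n$, let $G=\{0,1,\dots,n\}^M$ and $h=(R\bb-\epsilon/2)/n$. Two grid points are \textit{neighbors} if they differ by a unit coordinate vector $e_c$. The prices at $a\in G$ are
\[
p_{c,r}(a)=\max\{ha_c-(r-1)\bb,\,0\}.
\]
They have three properties, each immediate from the formula.
\begin{itemize}
\item[(P1)] Condition 2 of Definition~\ref{def:equilibrium} holds with $r^*_c=\lfloor ha_c/\bb\rfloor+1\leq R$. Also, $p_{c,1}(a)>0$ if and only if $a_c>0$.
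\item[(P2)] If $a_c=n$, every price of course $c$ is at least $\bb-\epsilon/2>1+\beta$.
\item[(P3)] $|p_{c,r}(a)-p_{c,r}(a')|\leq h|a_c-a'_c|$ for all $a,a'\in G$.
\end{itemize}

\subsection{Staggered Budgets}

An equilibrium specifies budgets together with prices, so we are free to use different budgets at different grid points. The first lemma uses this freedom to make students switch one at a time.

\begin{lemma}[Staggering]\label{lem:stagger}
Suppose $2^MkNh<\beta$. There are budgets $b_s(a)\in[1,1+\beta]$, for $s\in\mathcal{S}$ and $a\in G$, with the following property. If $x_s(a)$ denotes the demand of $s$ at prices $p(a)$ and budget $b_s(a)$, then for any neighbors $a$ and $a'$, at most one student has $x_s(a)\neq x_s(a')$.
\end{lemma}

\noindent The proof holds each student's demand fixed on blocks of side $N$, arranged as in the following example.

\begin{example}
With three students and one course, the grid $\{0,1,2,\dots\}$ is divided as follows:
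\[
\begin{array}{ll}
\text{Student 1:}&\{0\},\ \{1,2,3\},\ \{4,5,6\},\ \dots\\
\text{Student 2:}&\{0,1\},\ \{2,3,4\},\ \{5,6,7\},\ \dots\\
\text{Student 3:}&\{0,1,2\},\ \{3,4,5\},\ \{6,7,8\},\ \dots
\end{array}
\]
As the price rises, students $1,2,3,1,2,3,\dots$ enter a new block in turn. With several courses, the same pattern is used in every coordinate.
\end{example}

The second lemma says that an excess demand function with small steps nearly clears somewhere. It makes no reference to students or priorities.

\begin{lemma}[Approximate Clearing]\label{lem:grid}
Let $z:G\to\mathbb{R}^M$ satisfy $z_c(a)\leq 0$ whenever $a_c=n$, and $\|z(a)-z(a')\|_2\leq L$ whenever $a$ and $a'$ are neighbors. Then there is a point $a^*\in G$ such that $\|z^*\|_2\leq L\sqrt{M}/2$, where $z^*_c=z_c(a^*)$ if $a^*_c>0$ and $z^*_c=\max\{z_c(a^*),0\}$ if $a^*_c=0$.
\end{lemma}

\noindent The constant cannot be lowered. For $n=1$ and $z_c(a)=L(\frac12-a_c)$, every grid point has error $L\sqrt{M}/2$. Theorem~\ref{thm:existence} follows by applying Lemma~\ref{lem:grid} to the demands of Lemma~\ref{lem:stagger} with $L=\sqrt{2k}$.

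\section{Discussion}\label{sec:discussion}

The proof uses the interval $[1,1+\beta]$ only to find a budget that avoids the costs of finitely many schedules. The same argument therefore lets a university restrict each student's budget in advance, even to a finite menu.

\begin{theorem}[Prescribed Budgets]\label{thm:menus}
For each student $s$, let $B_s\subseteq[1,1+\beta]$ have more than $2^M$ elements, and let $\sigma=\min\{2k,M\}$. There is a $(\sqrt{\sigma M}/2,\beta)$-Pseudo-Market Equilibrium with Priorities with $b^*_s\in B_s$ for every $s$.
\end{theorem}

\noindent In particular, budgets can be kept arbitrarily close to any targets in $[1,1+\beta]$, or made to follow any strict ordering of the students. With $R=1$, this recovers the existence theorem of \citet{Budish}.

Our argument does not give a fast algorithm. The grid is exponentially large, and finding an equilibrium with this error bound is PPAD-complete even without priorities \citep{OPR}.

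\appendix
\section{Appendix: Proofs}\label{sec:proofs}

\noindent{\bf Proof of Lemma~\ref{lem:stagger}.} For each student $s$, partition $G$ into \textit{$s$-blocks}: $a$ and $a'$ belong to the same $s$-block if
\[
\left\lfloor\frac{a_c-s}{N}\right\rfloor=\left\lfloor\frac{a'_c-s}{N}\right\rfloor\quad\text{for every course }c.
\]
Fix a student $s$ and an $s$-block. Its points differ by less than $N$ in each coordinate. By (P3), the cost to $s$ of a given schedule in $X_s$ stays, throughout the block, in an interval of length at most $kNh$. There are at most $2^M$ schedules, so these intervals have total length less than $\beta$. Choose $b\in[1,1+\beta]$ outside all of them, and set $b_s(a)=b$ for every $a$ in the block. With this budget, each schedule in $X_s$ is affordable everywhere in the block or nowhere in it. Hence $x_s(\cdot)$ is constant on each $s$-block.

The neighbors $a$ and $a+e_c$ lie in different $s$-blocks if and only if $N$ divides $a_c+1-s$. Exactly one $s\in\{1,\dots,N\}$ satisfies this condition. Every other student has the same demand at both points.\qed

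\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:grid}.} Extend $z$ to the cube $[0,n]^M$ by multilinear interpolation:
\[
F(u)=\sum_{a\in G}w_a(u)\,z(a),\qquad w_a(u)=\prod_{c\in\mathcal{C}}\max\{1-|u_c-a_c|,\,0\}.
\]
The weights are nonnegative and sum to one, and $w_a(u)>0$ only if $|u_c-a_c|<1$ for all $c$. Thus $F$ is continuous, agrees with $z$ on $G$, and satisfies $F_c(u)\leq0$ whenever $u_c=n$.

Brouwer's theorem states that a continuous map from a cube to itself has a fixed point. Let $u^*$ be a fixed point of the map with coordinates $\min\{n,\max\{0,u_c+F_c(u)\}\}$, and put $\zeta=F(u^*)$. If $\zeta_c>0$, then $u^*_c=n$, which gives the contradiction $\zeta_c\leq 0$. If $\zeta_c<0$, then $u^*_c=0$. Therefore
\begin{equation}\label{eq:clear}
\zeta_c\leq0\ \text{ for all }c,\qquad \zeta_c=0\ \text{ whenever }u^*_c>0.
\end{equation}

We now round $u^*$. Suppose coordinate $c$ of a point $u$ has fractional part $\theta\in(0,1)$, and let $u^-$ and $u^+$ be obtained by rounding that coordinate down and up. Then $F(u)=(1-\theta)F(u^-)+\theta F(u^+)$, and
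\[
F(u^+)-F(u^-)=\sum_{a:\,a_c=\lfloor u_c\rfloor}w_a(u^-)\bigl(z(a+e_c)-z(a)\bigr)
\]
is an average of vectors of norm at most $L$. Expanding the squares gives
\begin{align*}
(1-\theta)\|F(u^-)-\zeta\|_2^2+\theta\|F(u^+)-\zeta\|_2^2
&=\|F(u)-\zeta\|_2^2+\theta(1-\theta)\|F(u^+)-F(u^-)\|_2^2\\
&\leq\|F(u)-\zeta\|_2^2+L^2/4.
\end{align*}
So one of the two roundings raises $\|F-\zeta\|_2^2$ by at most $L^2/4$. This quantity is zero at $u^*$. Rounding the fractional coordinates of $u^*$ in turn, we reach $a^*\in G$ with $\|z(a^*)-\zeta\|_2^2\leq ML^2/4$.

It remains to check that $|z^*_c|\leq|z_c(a^*)-\zeta_c|$ for each $c$. If $a^*_c>0$, then $u^*_c>0$, since integer coordinates were never changed. By \eqref{eq:clear}, $\zeta_c=0$, and the two sides are equal. If $a^*_c=0$, then $z^*_c=\max\{z_c(a^*),0\}$, and the inequality follows from $\zeta_c\leq0$.\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:existence}.} Take $n$ large enough that $2^MkNh<\beta$. Let $b_s(a)$ and $x_s(a)$ be as in Lemma~\ref{lem:stagger}, and set $z(a)=\sum_s x_s(a)-q$. If $a_c=n$, then by (P2) no student can afford course $c$, so $z_c(a)=-q_c\leq0$. If $a$ and $a'$ are neighbors, then $z(a)-z(a')=x_s(a)-x_s(a')$ for a single student $s$. This vector has entries in $\{-1,0,1\}$, at most $2k$ of them nonzero, so its norm is at most $L=\sqrt{2k}$.

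Let $a^*$ be the point given by Lemma~\ref{lem:grid}, and put $p^*=p(a^*)$, $b^*_s=b_s(a^*)$, and $x^*_s=x_s(a^*)$. Conditions 1 and 4 of Definition~\ref{def:equilibrium} hold by construction. By (P1), condition 2 holds, and the vector $z^*$ in condition 3 is the vector $z^*$ of Lemma~\ref{lem:grid}. Its norm is at most $\sqrt{2k}\,\sqrt{M}/2=\sqrt{kM/2}$.\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:menus}.} Keep only $2^M+1$ elements of each $B_s$, and take $n$ large enough that $kNh$ is smaller than the distance between any two elements of the same $B_s$. In the proof of Lemma~\ref{lem:stagger}, each of the at most $2^M$ intervals then contains at most one element of $B_s$, so $b$ can be chosen in $B_s$. The difference of two permissible schedules has at most $\sigma$ nonzero entries, so the proof of Theorem~\ref{thm:existence} applies with $L=\sqrt{\sigma}$.\qed

\end{document}
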